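\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Der}{\mathsf{Der}_{1\otimes1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Finite Free Entropy and Minimal Free Stein Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

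\begin{abstract}
We show that finite non-microstates free entropy does not force the free difference quotients to be closable. For every $n\geq2$ there are $n$ semicircular operators whose joint entropy is arbitrarily close to that of a free semicircular family, and whose free Stein dimension is any prescribed number in $[1,n]$. We also determine exactly which pairs of numbers occur as the free Stein dimension and the non-microstates free entropy dimension of a self-adjoint $n$-tuple. This answers two questions of Charlesworth and Nelson.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $X=(x_1,\ldots,x_n)$ be a self-adjoint tuple in a tracial von Neumann algebra. Its free Stein dimension $\sigma(X)$, introduced by Charlesworth and Nelson \cite{CN21}, is the dimension of a module of closable derivations on $\C\ang X$. They compared it with Voiculescu's free Fisher information $\Phi^*$ and free entropy $\chi^*$ \cite{VoiV}, and with the free entropy dimensions $\delta^*$ and $\delta^\star$:
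\begin{itemize}
\item One always has $\sigma(X)\leq\delta^*(X)\leq\delta^\star(X)\leq n$.
\item Equality $\sigma(X)=\delta^*(X)$ holds for one variable and for generators of group algebras or finite-dimensional algebras.
\item The free difference quotients are closable exactly when $\sigma(X)=n$. This holds if $\Phi^*(X)<\infty$.
\end{itemize}
They asked whether $\chi^*(X)>-\infty$ implies $\sigma(X)=n$, and whether $\sigma=\delta^*$ in general \cite[Remark 4.9]{CN21}. Their sequel \cite{CN25} computes $\sigma$ in many further cases, but we know of no earlier example in which the two dimensions differ. Both questions have negative answers.

\begin{main}\label{A}
Let $n\geq2$, $\alpha\in[1,n]$ and $\varepsilon>0$. There is an $n$-tuple $X$ of standard semicircular operators with
\[
\chi^*(X)>\frac n2\log(2\pi e)-\varepsilon\qquad\text{and}\qquad\sigma(X)=\alpha.
\]
\end{main}

The ranges of the parameters are optimal. For $n=1$ finite entropy does imply $\sigma=1$, and $\sigma\geq1$ whenever $W^*(X)$ is diffuse. Among tuples of this variance, the value $\frac n2\log(2\pi e)$ is the maximum of $\chi^*$, and only free semicircular families attain it.

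Our second result replaces the inequality $\sigma\leq\delta^*$ by a complete description.

\begin{main}\label{B}
Let $n\geq2$. There is a self-adjoint $n$-tuple $X$ with $\sigma(X)=\alpha$ and $\delta^*(X)=\beta$ if and only if
\[
1\leq\alpha\leq\beta\leq n\qquad\text{or}\qquad 0\leq\alpha<1\ \text{ and }\ \alpha\leq\beta\leq\alpha+(n-1)\big(1-\sqrt{1-\alpha}\big)^2.
\]
The same holds with $\delta^\star$ in place of $\delta^*$.
\end{main}

In our examples, $x_2,\ldots,x_n$ are semicircular over $W^*(x_1)$ in the sense of \cite{Shl96,Shl99}. Their variance profile is a singular measure built from finer and finer quasi-random graphs. After free semicircular noise is added, the Fisher information does not detect the sufficiently fine graphs, so the entropy stays large. On the other hand, a continuous deformation of the algebra cannot move the partitions on which the graphs live. This forces closable derivations to be inner on $W^*(x_1)$.

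The closest work on the entropy side is the recent separation of $\chi^*$ from microstates free entropy by OpenAI \cite{OAI26}, and its variant by Jekel \cite{Jek26}. Those tuples have a large number of variables. They are semicircular perturbations, so they satisfy $\sigma=n$. Their bound for Fisher information in terms of free cumulants \cite[Proposition 3.2]{OAI26}, which has a classical counterpart in \cite{SW22}, is used here in an operator-valued form. On the derivation side we use spectral gap and semigroup methods in the manner of \cite{Pet09,DI16}. Our continuity argument is modelled on the overlap gap property of random optimization \cite{Gam21}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:stab} shows that Fisher information at a fixed noise level is stable under quasi-random changes of the profile. Section~\ref{sec:con} constructs the examples, and Section~\ref{sec:der} computes their free Stein dimension. Section~\ref{sec:ent} proves the two theorems and records what remains open.

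\section{Preliminaries.}\label{sec:prelim}

\subsection{Notation.}
Let $M=W^*(X)$, with trace $\tau$, and let $\cH=L^2(M\bar\otimes M^\circ)$ be the coarse bimodule. We write $(a\otimes b)\#v=avb$. Dimensions are taken over $M\bar\otimes M^\circ$. For $\psi\in\cH$, the vector $\psi\be_j\in\cH^n$ has $\psi$ in position $j$ and zeros elsewhere. Trace-preserving conditional expectations are denoted by $\E$.

Let $S=(s_1,\ldots,s_n)$ be a free semicircular family free from $M$. Put $x_{j,t}=x_j+\sqrt t\,s_j$ and $X_t=(x_{j,t})_j$, and let $\E_t$ be the expectation onto $W^*(X_t)$. The conjugate variables of $X_t$ are $\xi_{j,t}=t^{-1/2}\E_t(s_j)$ \cite[Corollary 3.9]{VoiV}. We have
\[
\Phi^*(X_t)=\sum_j\|\xi_{j,t}\|_2^2,\qquad
\chi^*(X)=\frac n2\log(2\pi e)-\frac12\int_0^\infty\Big(\Phi^*(X_t)-\frac n{1+t}\Big)dt.
\]
If $t\Phi^*(X_t)$ converges as $t\to0$, then $\delta^*(X)=\delta^\star(X)=n-\lim_{t\to0}t\Phi^*(X_t)$. Pairing with a monomial and telescoping gives the standard identity
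\begin{equation}\label{eq:comm}
\sum_j[x_{j,t},\xi_{j,t}]=0.
\end{equation}

In a normal $M$-bimodule, let $Q_\rho$ be the spectral projection of $v\mapsto[x_1,v]$ for $[-\rho,\rho]$. It commutes with both actions of $W^*(x_1)$, and $\|v-Q_\rho v\|\leq\|[x_1,v]\|/\rho$. If $v=Q_\rho v$ and $J$ is an interval with $\rho$-neighborhood $J^+$, then
\begin{equation}\label{eq:band}
v\,1_J(x_1)=1_{J^+}(x_1)\,v\,1_J(x_1).
\end{equation}

\subsection{Free Stein dimension and derivations.}
Let $\Der$ be the space of derivations $d\colon\C\ang X\to\cH$ with $1\otimes1\in\dom(d^*)$. By \cite[Theorem 2.11 and Lemma 3.1]{CN21}, $\sigma(X)$ is the dimension of the closure of the left module
\[
\dom(\partial^*)=\{(d(x_1)^*,\ldots,d(x_n)^*):d\in\Der\}\subset\cH^n,
\]
where $(a\otimes b)^*=a^*\otimes b^*$. The inner derivations give the closed submodule $\cI$ generated by $\iota=(x_j\otimes1-1\otimes x_j)_j$. If the atomic part of $M$ is $\bigoplus_iM_{k_i}(\C)$ with weights $\lambda_i$, then
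\begin{equation}\label{eq:inner}
\sigma(X)\geq\dim\cI=1-\sum_i\lambda_i^2/k_i^2.
\end{equation}

A derivation is \emph{real} if $d(a^*)=\mathcal Jd(a)$, where $\mathcal J(a\otimes b)=b^*\otimes a^*$. Real derivations span $\Der$, and each $d\in\Der$ has $\C\ang X\otimes\C\ang X^\circ\subset\dom(d^*)$, so is closable \cite[Section 1.3]{CN25}. We denote the closure by $d$ as well.

We use the following facts about a real closable $d$ \cite{Sau90,DL92}; see also \cite[Section 2]{Pet09}. The space $\cD=\dom(d)\cap M$ is a $*$-algebra, stable under smooth functional calculus, on which $d$ is a real derivation. The maps $\phi_t=\exp(-td^*d)$ are normal, unital, trace-preserving and completely positive on $M$.

\subsection{Variance profiles.}
Let $\mu$ be the semicircle law on $\Omega=[-2,2]$, let $\mu^2=\mu\otimes\mu$, and let $B=L^\infty(\Omega,\mu)$. A \emph{step algebra} is the span of the indicators of a finite partition of $\Omega$ into intervals, called its atoms.

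A \emph{profile} is a symmetric positive measure $\nu$ on $\Omega^2$ whose marginals are at most $\mu$. Its \emph{covariance} $\eta\colon B\to B$ is defined by $\tau(f\eta(g))=\int f(\omega)g(\omega')\,d\nu$. The tuple $X(\nu)$ consists of the identity function $x_1\in B$ and of $B$-valued semicircular operators $x_2,\ldots,x_n$ with covariance $\eta$, free over $B$ \cite{Shl99}. Thus $\|g\#x_j\|_2=\|g\|_{L^2(\nu)}$ for $g\in B\otimes B$. If $\eta(1)=1$, each $x_j$ is a standard semicircular operator.

Write $\nu=\mu(d\omega)\nu_\omega(d\omega')$. The Fock space description of $M=W^*(X(\nu))$ is
\[
L^2(M)=\bigoplus_{r\geq0}\ \bigoplus_{2\leq j_1,\ldots,j_r\leq n}L^2\big(\Omega^{r+1},\ \mu(d\omega_0)\nu_{\omega_0}(d\omega_1)\cdots\nu_{\omega_{r-1}}(d\omega_r)\big).
\]
The algebra $B$ acts on the left through $\omega_0$ and on the right through $\omega_r$. Let $L_j$ and $R_j$ add a step labelled $j$ at the left and right end of a path, respectively. Left and right multiplication by $x_j$ are $L_j+L_j^*$ and $R_j+R_j^*$, and
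\begin{equation}\label{eq:fock}
L_j^*fL_j=\eta(f)\quad(f\in B),\qquad R_j^*L_j=L_jR_j^*+\eta\circ\E_B.
\end{equation}

\section{Stability of Free Fisher Information.}\label{sec:stab}

\begin{prop}\label{prop:stab}
Let $D_*$ be a step algebra, let $h\mu^2$ be a profile with $h\in D_*\otimes D_*$ and covariance $\eta_*$, and let $t_*,\delta>0$. There are a step algebra $D'\supset D_*$ and $\gamma>0$ with the following property. Let $\nu$ be a profile with covariance $\eta$, and put $\eta^\circ=\eta-\eta_*$. Suppose that
\begin{enumerate}
\item[(a)] $\eta^\circ$ vanishes on $D'$;
\item[(b)] some positive linear map $\theta\colon B\to B$ satisfies $|\eta^\circ f|\leq\theta|f|$ and $\big\|\theta|\eta^\circ f|\big\|\leq\gamma^4\|f\|$ for all $f\in B$.
\end{enumerate}
Then for $X=X(\nu)$, all $t\geq t_*$, all $j\geq2$ and all projections $g\in D_*\otimes D_*$,
\[
t^{-1/2}\|\E_t(g\#s_j)\|_2\leq\Big(\int\frac g{h+t}\,d\mu^2\Big)^{1/2}+\delta.
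\]
\end{prop}

\begin{proof}
Cut each atom of $D_*$ into $K$ intervals of equal length, obtaining a step algebra $D$ with atoms $p_a$. Let $\ell$ be their largest length and let $m=1/\min_a\tau(p_a)$. Since $\mu(J)\geq c|J|^{3/2}$ for intervals $J\subset\Omega$, we have $m\ell^2=O(K^{-1/2})$. Fix $K$ so that $32^2m\ell^2\leq t_*/4$. Then fix $\gamma$ so small that
\begin{equation}\label{eq:gamma}
(32m\gamma)^2\sum_{r\geq0}\Big(\frac{32^2m(\ell^2+nm\gamma^2)}{t_*}\Big)^r\leq(\delta t_*)^2.
\end{equation}
Let $D'\supset D$ have atoms of length at most $\gamma^2\ell$. Put $b=x_1-\E_D(x_1)$, so that $\|b\|\leq\ell$. Put $Z=(b,x_2,\ldots,x_n)$ and $Y=Z+\sqrt t\,S$, and let $N=W^*(D,Y)$. Note that $N\supset W^*(X_t)$.

\smallskip\noindent\emph{Step 1: a cumulant expansion.}
For $\bw=(a_0,j_1,a_1,\ldots,j_r,a_r)$ put $\tau_\bw=\prod_l\tau(p_{a_l})$ and
\[
K_\bw=\tau\big(\kappa^D_{r+1}(x_jp_{a_0},Z_{j_1}p_{a_1},\ldots,Z_{j_r}p_{a_r})\big),
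\]
where $\kappa^D$ denotes the $D$-valued free cumulants \cite{Spe98}. For a monomial $P$ in $D$ and $Y$, let $\Theta_\bw(P)$ be the sum of $\prod_l\tau(p_{a_l}P_l)$ over all factorizations $P=P_0Y_{j_1}P_1\cdots Y_{j_r}P_r$. Extend $\Theta_\bw$ linearly.

Sort the moment-cumulant formula for $\E_D(x_jP)$ by the block containing $x_j$. Since $S$ is free from $M$ over $D$, the $Y$'s in that block may be replaced by $Z$'s. Hence
\begin{equation}\label{eq:exp}
\tau(x_jP)=\sum_\bw\tau_\bw^{-1}K_\bw\Theta_\bw(P).
\end{equation}
Next, decompose $L^2(W^*(M,S))=\bigoplus_{j_1,\ldots,j_r}L^2(M)^{\otimes(r+1)}$ into Wick words in $S$. The component of $P$ with index $(j_1,\ldots,j_r)$ is $t^{r/2}\sum\E_M(P_0)\otimes\cdots\otimes\E_M(P_r)$, summed over the same factorizations. Bessel's inequality for the vectors $\tau_\bw^{-1/2}p_{a_0}\otimes\cdots\otimes p_{a_r}$ gives
\begin{equation}\label{eq:bessel}
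\sum_\bw t^r\tau_\bw^{-1}|\Theta_\bw(P)|^2\leq\|P\|_2^2.
\end{equation}

\smallskip\noindent\emph{Step 2: the main term.}
For $2\leq l\leq n$, take $B$-valued semicirculars $x_l^0,x_l^+,x_l^-$ with covariances $\eta_*,\eta,\eta_*$, all free over $B$. Put $x_l^\circ=x_l^++ix_l^-$. The only non-zero $B$-valued cumulant of $x_l^\circ$ with itself is $\eta^\circ$. So $(x_l^0+x_l^\circ)_l$ has the same $B$-valued moments as $(x_l)_l$; no adjoints are involved here.

Because $\eta_*=\E_D\eta_*\E_D$, the $x_l^0$ are $D$-valued semicirculars, free over $D$ from the algebra generated by $B$ and the $x_l^\circ$ \cite{NSS02}. Consequently $K_\bw=K^0_\bw+K^\circ_\bw$, where $K^\circ_\bw$ is defined using $x_l^\circ$ in place of $x_l$ for $l\geq2$. The term $K^0_\bw$ vanishes unless $\bw=(a_0,j,a_1)$, in which case it is $h(a_0,a_1)\tau_\bw$. These terms contribute $t^{-1/2}\tau((h\#s_j)P)$ to \eqref{eq:exp}. By \eqref{eq:bessel} and Cauchy--Schwarz,
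\begin{equation}\label{eq:err}
\big\|\E_N(x_j-t^{-1/2}h\#s_j)\big\|_2^2\leq\sum_\bw t^{-r}m^{r+1}|K_\bw^\circ|^2.
\end{equation}

\smallskip\noindent\emph{Step 3: the error term.}
For $F\in B$ put $\|F\|'=\max(\|F\|,\gamma^{-2}\|\theta|F|\|)$. By (b),
\[
\|\eta^\circ(fF)\|'\leq\gamma^2\|f\|\,\|F\|'\qquad(f,F\in B).
\]
For $q\geq1$, the oscillation of $b^q$ on an atom of $D'$ is at most $q\gamma^2\ell^q\leq\frac12\gamma^2(2\ell)^q$. So (a) and (b) give
\[
\|\eta^\circ(fb^q)\|'\leq\gamma^2(2\ell)^q\|f\|\qquad(f\in D,\ q\geq0).
\]

Consider a word $W$ with $u$ letters $b$, with $v$ letters among the $x_l^\circ$, and with any number of contractions from $D$. Then $\E_B(W)$ is a sum, over at most $2^v$ non-crossing pairings, of nested applications of $\eta^\circ$. Apply the second estimate above to the innermost pairs and the first to all other pairs. This gives $\|\E_B(W)\|\leq(2\ell)^u(2\gamma)^v$.

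The same bound then holds for nested $D$-valued moments. There are at most $4^{r+1}$ non-crossing partitions of $r+1$ points, and their M\"obius function is bounded by $4^{r+1}$. Therefore
\[
|K_\bw^\circ|\leq(32\ell)^u(32\gamma)^{r+1-u},\qquad u=\#\{l:j_l=1\}.
\]
Moreover, $b$ commutes with $D$, so $K^\circ_\bw=0$ unless $a_{l-1}=a_l$ whenever $j_l=1$. There are at most $m$ choices for $a_0$, and at most $nm$ choices for each $(j_l,a_l)$ with $j_l\geq2$. Thus the right side of \eqref{eq:err} is bounded by the left side of \eqref{eq:gamma}.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $\xi=t^{-1/2}\E_N(s_j)$. Since $\E_N(x_j)=x_{j,t}-t\xi$, we have shown that $\|x_{j,t}-(h+t)\#\xi\|_2\leq\delta t_*$. Apply $g(h+t)^{-1}$, which has norm at most $1/t_*$. By (a), $\nu$ agrees with $h\mu^2$ on $D_*\otimes D_*$, so
\[
\|g(h+t)^{-1}\#x_{j,t}\|_2^2=\int\frac g{h+t}\,d\mu^2.
\]
Finally, $t^{-1/2}\E_t(g\#s_j)=\E_t(g\#\xi)$.
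\end{proof}

\section{The Construction.}\label{sec:con}

Fix $1\leq\alpha\leq\beta\leq n$ and $0<\epsilon\leq1$. Choose initial intervals $J_1\subset J_2$ of $\Omega$ with
\[
\mu(J_1)^2=\frac{\alpha-1}{n-1},\qquad\mu(J_2)^2=1-\frac{\beta-\alpha}{n-1}.
\]
Put $U=J_1\times J_1$ and $V=\Omega^2\setminus(J_2\times J_2)$. Then $1+(n-1)\mu^2(U\cup V)=\beta$. If $\alpha<\beta$, fix a non-degenerate terminal interval $I$ at positive distance from $J_2$; otherwise let $I=\Omega$. Let $D_0$ be the step algebra generated by $J_1$, $J_2$ and $I$.

For a symmetric $G\subset\Omega^2$ with $1_G\in D\otimes D$ and an atom $e$ of $D$, let $\Gamma(e)$ be the sum of the atoms $e'$ with $e\times e'\subset G$.

\begin{prop}\label{prop:con}
There are a profile $\nu$ with covariance $\eta$, step algebras $D_0\subset D_1\subset\cdots$, and symmetric sets $G_k$ with $1_{G_k}\in D_k\otimes D_k$, such that the following hold for $k\geq1$.
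\begin{enumerate}
\item[(i)] $\eta=\tau$ on $D_0$, and $\|\eta-\tau\|_{L^2\to L^2}\leq\mu(I)/4$.
\item[(ii)] The atoms of $D_k$ have length at most $2^{-k}$. Also $\mu^2(G_k)\leq2^{-k}$ and $\nu(\Omega^2\setminus G_k)\leq2^{-k}$.
\item[(iii)] $\|(1-e)\eta(\Gamma(e))\|\leq2^{1-k}$ for each atom $e$ of $D_k$, with $\Gamma$ defined by $G_k$.
\item[(iv)] $\Lambda(\rho):=\sup\{\|\eta(1_J)\|:J\text{ an interval},\ |J|\leq3\rho\}$ tends to $0$ as $\rho\to0$.
\item[(v)] Let $\hat\nu=1_U\mu^2+1_V\nu$ and $X=X(\hat\nu)$. Then for all $j\geq2$ and $t>0$,
\[
t^{-1}\|\E_t(1_{U\cup V}\#s_j)\|_2^2\leq\frac1{1+t}+\epsilon t^{-1/2}.
\]
\end{enumerate}
\end{prop}

By (i), $\hat\nu$ is a profile, and its marginals equal $\mu$ when $\beta=n$.

\begin{proof}
Put $c_k=\prod_{l=1}^k2^{-l}$ and $\delta=\epsilon^{4/3}/3$. Choose $t_k\downarrow0$ with $(c_{k+1}^{-1/2}+1)^2\leq\epsilon t_k^{-1/2}$. We construct symmetric densities $h_k\in D_k\otimes D_k$ with $h_k\geq c_k$, whose covariances $\eta_k$ equal $\tau$ on $D_0$. Start with $h_0=1$.

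Suppose $h_{k-1}$ is given. Apply Proposition~\ref{prop:stab} to $D_{k-1}$, the density $1_U+1_Vh_{k-1}$, and the constants $t_{k-1},\delta$. Call the result $D'_{k-1},\gamma_{k-1}$. Refine $D'_{k-1}$ so that its atoms have length, and hence measure, at most $2^{-k}/\|h_{k-1}\|$.

Choose a prime $p\geq\dim D'_{k-1}$, so that $p\geq2^k$. Label the atoms of $D'_{k-1}$ by distinct elements $a\in\F_p$. Cut each of them into $p^{r+2}$ intervals of equal measure, labelled $(a,u,f)$, where $u\in\F_p^r$ and $f\colon\F_p\to\F_p$ is affine. The integer $r$ is chosen below. These intervals are the atoms of $D_k$. Let $G_k$ be the union of the products $(a,u,f)\times(a',u',f')$ for which
\[
u\cdot u'+f(a')+f'(a)=0,
\]
and set
\[
h_k=h_{k-1}\big(2^{-k}+(1-2^{-k})\,p\,1_{G_k}\big).
\]
We record three properties.

First, for fixed $(a,u,f)$ and $a'$, the equation is a non-trivial affine condition on $(u',f')$. So each atom of $D_k$ is adjacent to exactly a fraction $1/p$ of each atom of $D'_{k-1}$. Hence $\eta_k=\eta_{k-1}$ on $D'_{k-1}$.

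Second, consider distinct atoms $(a_1,u_1,f_1)$ and $(a_2,u_2,f_2)$. If $(a_1,u_1)\neq(a_2,u_2)$, the functionals $(u',f')\mapsto u_i\cdot u'+f'(a_i)$ are distinct and both equal $1$ at $(0,1)$. They are therefore independent, and the common neighbors fill a fraction $p^{-2}$ of each $a'$. If $(a_1,u_1)=(a_2,u_2)$, common neighbors occur only where $f_1(a')=f_2(a')$, hence in at most one $a'$. In both cases
\begin{equation}\label{eq:codeg}
\|(1-e)\eta_k(\Gamma(e))\|\leq p^{-1}+\|h_{k-1}\|\max_{a'}\mu(a')\leq2^{1-k}.
\end{equation}

Third, $p1_{G_k}-1$ is the sum of the $p-1$ non-trivial characters of $\F_p$ evaluated at $u\cdot u'+f(a')+f'(a)$. On a block $a\times a'$, each summand is a Fourier kernel on $\F_p^r$, up to unimodular functions of the row and of the column. Its operator norm for the normalized measures is $p^{-r/2}$. So $\|\eta_k-\eta_{k-1}\|_{L^2\to L^2}\leq p^{1-r/2}\|h_{k-1}\|$. Since $\|h_k\|\leq p\|h_{k-1}\|$, we can choose $r$ so that
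\begin{equation}\label{eq:fast}
\|h_k\|\,\|\eta_k-\eta_{k-1}\|_{L^2\to L^2}\leq2^{-k-2}\min\{\mu(I),\gamma_0^4,\ldots,\gamma_{k-1}^4\}.
\end{equation}
This completes the induction.

The measures $h_k\mu^2$ converge weakly to a profile $\nu$ with covariance $\eta=\lim\eta_k$, and $\eta=\eta_k$ on $D_k'$. Properties (i)--(iii) follow from \eqref{eq:fast}, the definition of $h_k$, and \eqref{eq:codeg}. A sufficiently short interval meets at most two atoms of $D'_{k-1}$, and $\eta$ is at most $2^{-k}$ on each of them. This gives (iv).

For (v), fix $k\geq0$ and put $\theta=\eta+\eta_k$. Let $f\in B$. For $l>k$, the function $F_l=|(\eta_l-\eta_{l-1})f|$ lies in $D_l$, so
\[
\|\theta F_l\|=\|\eta_lF_l+\eta_kF_l\|\leq2\|h_l\|\,\|F_l\|_2.
\]
Summing and using \eqref{eq:fast} gives $\|\theta|(\eta-\eta_k)f|\|\leq\frac12\gamma_k^4\|f\|$. The covariances of $\hat\nu$ and $(1_U+1_Vh_k)\mu^2$ differ by the map
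\[
f\mapsto(\eta-\eta_k)f-1_{J_2}(\eta-\eta_k)(1_{J_2}f).
\]
This map vanishes on $D_k'$ and is dominated by $\theta$. So (a) and (b) of Proposition~\ref{prop:stab} hold at every stage $k$.

If $t_{k+1}\leq t<t_k$, stage $k+1$ bounds the left side of (v) by $(c_{k+1}^{-1/2}+1)^2\leq\epsilon t^{-1/2}$. If $t_0\leq t\leq\epsilon^{-2/3}$, stage $0$ bounds it by $(1+t)^{-1}+3\delta$, and $3\delta\leq\epsilon t^{-1/2}$. For $t\geq\epsilon^{-2/3}$, the trivial bound $1/t$ suffices.
\end{proof}

From now on $X=X(\hat\nu)$ and $M=W^*(X)$. For $W=U$ or $W=U\cup V$, let $\mathcal V(W)$ be the closed left module generated by $\iota$ and the vectors $1_W\be_j$, $j\geq2$. Since $x_1\otimes1-1\otimes x_1$ has no kernel, the module map
\[
(\psi_1,\ldots,\psi_n)\mapsto\psi_1\#\iota+\sum_{j\geq2}\psi_j\be_j
\]
is injective on $\cH\oplus(\cH1_W)^{n-1}$. Therefore
\begin{equation}\label{eq:dimV}
\dim\mathcal V(U)=\alpha,\qquad\dim\mathcal V(U\cup V)=\beta.
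\end{equation}
For $j\geq2$, the Wick formula gives $\tau((1_U\#x_j)P(X))=\ang{\partial_jP(X),1_U}$ for every polynomial $P$, where $\partial_j$ is the free difference quotient. So $1_U\be_j\in\dom(\partial^*)$, and
\begin{equation}\label{eq:lower}
\sigma(X)\geq\alpha.
\end{equation}

\section{Closable Derivations.}\label{sec:der}

Throughout this section $\alpha<\beta$. Fix a smooth function $0\leq\varphi\leq\frac12$ that vanishes on $J_2$ and equals $\frac12$ on $I$. Put
\[
y=\varphi(x_1)x_2+x_2\varphi(x_1).
\]
Its profile is $\nu'=(\varphi(\omega)+\varphi(\omega'))^2\nu$, so $\frac141_{I\times\Omega}\,\nu\leq\nu'\leq\nu$. Let $\eta'$ be its covariance. Left and right multiplication by $y$ are $L+L^*$ and $R+R^*$, where $L,R$ are $L_2,R_2$ with the new step weighted by $\varphi(\omega)+\varphi(\omega')$. They satisfy \eqref{eq:fock} with $\eta'$ in place of $\eta$.

\subsection{Spectral gap.}

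\begin{lem}\label{lem:gap}
There is $c>0$ such that $\|[x_1,v]\|^2+\|[y,v]\|^2\geq c\|v\|^2$ for every $v$ in $L^2(M)\ominus\C$ or in a multiple of $\cH$.
\end{lem}

\begin{proof}
Since $\|v-Q_\rho v\|\leq\|[x_1,v]\|/\rho$, it suffices to bound $\|[y,v]\|$ from below when $v=Q_\rho v$, for one small $\rho$.

Partition $\Omega$ into intervals $J$ of length at most $\rho$. The operator $L^*$ commutes with the right action of $B$, and $\|L^*1_{J^+}\|^2=\|\eta'(1_{J^+})\|\leq\Lambda(\rho)$. So \eqref{eq:band} gives $\|L^*v\|^2\leq\Lambda(\rho)\|v\|^2$. The same bound holds for $R^*$.

Suppose $v\in L^2(M)\ominus\C$, and let $f=\E_Bv$. We have $\eta'(1)\geq\frac14\eta(1_I)=\frac14\mu(I)$. Hence \eqref{eq:fock} gives
\[
\|Lv-Rv\|^2\geq\frac{\mu(I)}2\|v-f\|^2+\int|f(\omega)-f(\omega')|^2\,d\nu'-2\Lambda(\rho)\|v\|^2.
\]
Since $\tau(f)=0$, property (i) shows that the integral is at least
\[
\frac14\Big(\tau(\eta(1_I)|f|^2)-2|\ang{\eta f,1_If}|\Big)\geq\frac{\mu(I)}8\|f\|_2^2.
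\]
On $\cH$ the operators $L$ and $R$ act on different tensor factors, and the same computation applies with $f=0$. In both cases
\[
\|[y,v]\|\geq\Big(\sqrt{\mu(I)/8-2\Lambda(\rho)}-2\sqrt{\Lambda(\rho)}\Big)\|v\|.
\]
By (iv), the constant is positive for small $\rho$.
\end{proof}

\subsection{A dichotomy along the semigroup.}

Fix a real $d\in\Der$, with semigroup $(\phi_t)$. Then $x_1,y\in\cD$. Let $\cK_t$ be the bimodule obtained from $M\otimes M$ using the inner product
\[
\ang{a\otimes b,a'\otimes b'}=\tau(b'^*\phi_t(a'^*a)b),
\]
and let $\xi=1\otimes1\in\cK_t$. Then $\|a\xi\|=\|\xi a\|=\|a\|_2$ and
\begin{equation}\label{eq:xi}
\|[a,\xi]\|^2=2\ang{a-\phi_t(a),a}.
\end{equation}
For $a\in\cD$ this is at most $2t\|da\|^2$.

Let $z=\sum_ee\xi e$, summed over the atoms of $D_k$. This is the projection of $\xi$ onto the $D_k$-central vectors. Put
\[
\zeta=\xi-z,\qquad\lambda=\lambda_k(t)=\|\zeta\|^2=1-\sum_e\tau(e\phi_t(e)).
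\]
The function $\lambda_k(t)$ is continuous in $t$, vanishes at $t=0$, and increases with $k$. Also
\begin{equation}\label{eq:f}
\|[f,\xi]\|=\|[f,\zeta]\|\leq2\|f\|\sqrt\lambda\qquad(f\in D_k).
\end{equation}
Below, constants $C$ may depend on $d$, but not on $k$ or $t$.

The first lemma transfers the spectral gap to $\cK_t$. Its proof is a semigroup version of the martingale expansion in Dabrowski's dilations \cite{Dab10}.

\begin{lem}\label{lem:transfer}
$c\,\lambda(1-\lambda)\leq\|[x_1,z]\|^2+\|[y,z]\|^2+C(t+\sqrt{t\lambda})$.
\end{lem}

\begin{proof}
Let $g,g'$ be independent uniformly random $\pm1$-valued functions in $D_k$. Then $z=\mathbb E\,g\xi g$. Fix $a,b\in\cD$. For $0\leq r\leq t$ put
\[
g_r=\phi_{t-r}(g),\qquad g'_r=\phi_{t-r}(g'),\qquad a_r=\phi_r(g'ag),\qquad F(r)=\mathbb E\,\tau(a_rg_rbg_r').
\]
Then $F(t)=\ang{azb,z}$ and $F(0)=\ang{az_0b,z_0}$, where $z_0=\mathbb E\,g\phi_t(g)\in M$.

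The symmetric bilinear form $(\psi,\psi')=\ang{\psi,\mathcal J\psi'}$ on $\cH$ satisfies $(u\psi v,\psi')=(\psi,v\psi'u)$. Also $\tau(d^*d(u)\,v)=(du,dv)$ for $u\in\dom(d^*d)$ and $v\in\cD$. On $(0,t)$, the factors in $F$ are bounded in norm and continuously differentiable in $L^2$. Differentiate and apply the Leibniz rule. The terms pairing $da_r$ with $dg_r$ or $dg_r'$ cancel, leaving
\[
F'(r)=\mathbb E\Big[2(a_r\,dg_r\,b,dg_r')+(dg_r,db\,g_r'a_r)+(dg_r',a_rg_r\,db)-(da_r,g_r\,db\,g_r')\Big].
\]

The first term equals $2\ang{av_rb,v_r}$, where $v_r=\mathbb E\,g\otimes dg_r$. This vector lies in the completion of $M\otimes\cH$ for the inner product $\ang{u\otimes\psi,u'\otimes\psi'}=\ang{\phi_r(u'^*u)\psi,\psi'}$. That bimodule is $\cK_r\otimes L^2(M)$, with the two actions on different factors. It therefore embeds in a multiple of $\cH$.

To estimate the other terms, note that the spectral theorem and \eqref{eq:xi} give, for $u\in M$,
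\[
\int_0^t\|d\phi_r(u)\|\,dr\leq\sqrt t\,\Big(\tfrac12\ang{u-\phi_{2t}(u),u}\Big)^{1/2}\leq\sqrt t\,\|[u,\xi]\|.
\]
By \eqref{eq:xi} and \eqref{eq:f}, we have $\|[u,\xi]\|\leq C_a(\sqrt\lambda+\sqrt t)$ for $u=g$, $g'$ and $g'ag$. Thus
\[
\Big|\ang{azb,z}-\ang{az_0b,z_0}-2\int_0^t\ang{av_rb,v_r}\,dr\Big|\leq C_a\|db\|\,(t+\sqrt{t\lambda}).
\]
Taking $a=b=1$ gives $\|z_0\|_2^2+2\int_0^t\|v_r\|^2dr=1-\lambda$. Also $\tau(z_0)=1-\lambda$.

Now take $(a,b)=(u^2,1)$, $(u,u)$ and $(1,u^2)$ for $u=x_1$ and $u=y$, and apply Lemma~\ref{lem:gap} to $z_0-\tau(z_0)$ and to $v_r$. Up to an error $C(t+\sqrt{t\lambda})$, the sum $\|[x_1,z]\|^2+\|[y,z]\|^2$ is at least
\[
c\Big(\|z_0\|_2^2-\tau(z_0)^2+2\int_0^t\|v_r\|^2dr\Big)=c\,\lambda(1-\lambda).\qedhere
\]
\end{proof}

The second lemma uses the graphs $G_k$ to show that $z$ is almost central.

\begin{lem}\label{lem:central}
We have $\|[x_1,z]\|\leq C\sqrt t$. For every $\epsilon'>0$ there are $C'$ and $k'$ such that, for all $k\geq k'$ and $t>0$,
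\[
\|[y,z]\|\leq\epsilon'\sqrt\lambda+C'\sqrt t+2^{1-k/2}.
\]
\end{lem}

\begin{proof}
The map $v\mapsto\sum_eeve$ is an orthogonal projection commuting with $[x_1,\cdot\,]$. So $\|[x_1,z]\|$ and $\|[x_1,\zeta]\|$ are both at most $\|[x_1,\xi]\|\leq C\sqrt t$.

Let $\Pi v=\sum_e\Gamma(e)ve=\sum_eev\Gamma(e)$, another orthogonal projection. By (ii),
\[
\|(1-\Pi)(yz)\|^2=\sum_e\|(1-\Gamma(e))ye\xi e\|^2\leq\nu'(\Omega^2\setminus G_k)\leq2^{-k}.
\]
The same bound holds for $zy$.

Next, $\Pi[y,z]=\Pi[y,\xi]-\Pi[y,\zeta]$, and $\|[y,\xi]\|\leq C\sqrt t$. Put $\zeta'=Q_\rho\zeta$, so that $\|\zeta-\zeta'\|\leq C\sqrt t/\rho$. Assume $2^{-k}\leq\rho$. For an atom $e$, let $q_e=1_{e^+}-e$, where $e^+$ is its $\rho$-neighborhood. Since $e\zeta'e=0$, equation \eqref{eq:band} gives $\zeta'e=q_e\zeta'e$. By (iii) and (iv),
\[
\|\Gamma(e)yq_e\|\leq\|\Gamma(e)Lq_e\|+\|L^*q_e\|=\|q_e\eta'(\Gamma(e))\|^{1/2}+\|\eta'(q_e)\|^{1/2}\leq2^{(1-k)/2}+\Lambda(\rho)^{1/2}.
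\]
The vectors $\Gamma(e)y\zeta'e$ are mutually orthogonal, so
\[
\|\Pi(y\zeta')\|\leq\big(2^{(1-k)/2}+\Lambda(\rho)^{1/2}\big)\sqrt\lambda.
\]
The same bound holds for $\Pi(\zeta'y)$. Choose first $\rho$ small and then $k'$ large.
\end{proof}

\begin{thm}\label{thm:sigma}
The closure of $\dom(\partial^*)$ is $\mathcal V(U)$, and so $\sigma(X)=\alpha$. If $\alpha=1$, every element of $\Der$ is inner.
\end{thm}

\begin{proof}
Let $d\in\Der$ be real. Combine the two lemmas with $\epsilon'$ small, and absorb $\sqrt{t\lambda}$ by the arithmetic-geometric mean inequality. We obtain a constant $C$ such that, for all large $k$ and all $t$,
\[
\lambda(1-\lambda)\leq\tfrac14\lambda+C(t+2^{-k}).
\]
This excludes $\lambda=\frac12$ whenever $C(t+2^{-k})<\frac18$. Since $\lambda_k$ is continuous and $\lambda_k(0)=0$, we get $\lambda_k(t)<\frac12$ throughout that range. Hence $\lambda_k(t)\leq4C(t+2^{-k})$ there. As $\lambda_k$ increases with $k$, it follows that
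\[
\lambda_k(t)\leq4Ct\qquad\text{for all $k$ and all }t<1/(8C).
\]
By \eqref{eq:xi} and \eqref{eq:f}, $\ang{f-\phi_t(f),f}\leq8Ct\|f\|^2$ for all $f\in\bigcup_kD_k$. Approximating by $\E_{D_k}f$ extends this to all $f\in B$. Letting $t\to0$ shows that $B\subset\cD$ and $\|df\|^2\leq8C\|f\|^2$.

The cocycle $u\mapsto d(u)u^*$ on the unitary group of $B$ is thus bounded, and hence a coboundary. So there is $\psi\in\cH$ such that $d'=d-[\,\cdot\,,\psi]$ vanishes on $B$. The derivation $d'\colon\cD\to\cH$ is $B$-bimodular. It is closable, because its adjoint is defined on $\C\ang X\otimes\C\ang X^\circ$.

Let $j\geq2$ and let $H_k\in D_k\otimes D_k$ be the indicator of $\Omega^2\setminus(U\cup G_k)$. By (ii),
\[
\|H_k\#x_j\|_2^2\leq2^{-k},\qquad d'(H_k\#x_j)=H_k\#d'(x_j)\longrightarrow(1-1_U)\#d'(x_j).
\]
Closability forces the limit to vanish. Thus $d'(x_1)=0$ and $d'(x_j)\in1_U\cH$ for $j\geq2$. Since real derivations span $\Der$, we get $\dom(\partial^*)\subset\mathcal V(U)$. Now use \eqref{eq:dimV} and \eqref{eq:lower}. If $\alpha=1$, then $U$ is null and $d'$ vanishes on $\C\ang X$.
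\end{proof}

\section{Relation to Free Entropy.}\label{sec:ent}

\subsection{Free entropy.}

Property (v) controls every conjugate variable except the first. That one is controlled by \eqref{eq:comm}.

\begin{prop}\label{prop:fisher}
If $\beta=n$, then for all $t>0$,
\[
\Phi^*(X_t)\leq\frac n{1+t}+18n^2\epsilon^{1/3}\,t^{-5/6}(1+t)^{-2/3}.
\]
\end{prop}

\begin{proof}
Each $x_{j,t}$ is semicircular of variance $1+t$, and $\tau(\xi_{j,t}x_{j,t})=1$. So $r_j=\xi_{j,t}-x_{j,t}/(1+t)$ satisfies $\|r_j\|_2^2=\|\xi_{j,t}\|_2^2-(1+t)^{-1}$.

Put $A=\epsilon^{1/3}t^{-5/6}(1+t)^{-2/3}$. For $j\geq2$, property (v) and the bound $\|\xi_{j,t}\|_2^2\leq1/t$ give
\[
\|r_j\|_2^2\leq\min\Big\{\epsilon t^{-1/2},\frac1{t(1+t)}\Big\}\leq A.
\]

The operators $u=x_{1,t}/\sqrt{1+t}$ and $u'=(s_1-\sqrt t\,x_1)/\sqrt{1+t}$ are free standard semicirculars, and $r_1=\E_t(u')/\sqrt{t(1+t)}$. Let $Q$ be the spectral projection of $[u,\cdot\,]$ for $[-\rho,\rho]$. It commutes with $\E_t$, and by freeness $\|Qu'\|_2^2=\mu^2\{|\omega-\omega'|\leq\rho\}\leq\rho$. By \eqref{eq:comm}, $\|[u,r_1]\|_2\leq4\sum_{j\geq2}\|r_j\|_2$. Therefore
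\[
\|r_1\|_2^2\leq\frac\rho{t(1+t)}+\frac{16n^2\epsilon t^{-1/2}}{\rho^2}.
\]
Taking $\rho^3=\epsilon t^{1/2}(1+t)$ gives $\|r_1\|_2^2\leq17n^2A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $\alpha=n$, take a free semicircular family. Otherwise take $X$ as in Section~\ref{sec:con} with $\beta=n$. Its entries are standard semicirculars, and $\sigma(X)=\alpha$ by Theorem~\ref{thm:sigma}. The function $t^{-5/6}(1+t)^{-2/3}$ is integrable on $(0,\infty)$. So Proposition~\ref{prop:fisher} gives the entropy bound once $\epsilon$ is small.
\end{proof}

\subsection{Free entropy dimension.}

We use an argument in the style of \cite{Shl04,CS05}. For any self-adjoint tuple, $\psi\mapsto\psi\#S=\sum_j\psi_j\#s_j$ is an isometry on $\cH^n$. Define
\[
\cN=\Big\{\psi\in\cH^n:\lim_{t\to0}\E_t(\psi\#S)=0\Big\},\qquad
\cR=\Big\{\psi\in\cH^n:\lim_{t\to0}\E_t(\psi\#S)=\psi\#S\Big\},
\]
with limits in $L^2$. These are closed orthogonal subspaces. Since $X_t\to X$ in norm, they are invariant under $\C\ang X\otimes\C\ang X^\circ$, and hence are left modules. By \eqref{eq:comm}, $\iota\in\cN$.

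Suppose that $\dim\cN+\dim\cR\geq n$. Then $\cH^n=\cN\oplus\cR$, so $t\Phi^*(X_t)=\sum_j\|\E_t(s_j)\|_2^2\to\dim\cR$. In that case
\begin{equation}\label{eq:NR}
\delta^*(X)=\delta^\star(X)=\dim\cN.
\end{equation}

\begin{prop}\label{prop:delta}
The tuple of Section~\ref{sec:con} satisfies $\sigma(X)=\alpha$ and $\delta^*(X)=\delta^\star(X)=\beta$.
\end{prop}

\begin{proof}
By (v), $\cN\supset\mathcal V(U\cup V)$, so $\dim\cN\geq\beta$.

Let $j\geq2$, and let $f,f'\in C_c^\infty(\mathbb R)$ be such that $f\otimes f'$ vanishes on $U\cup V$. Then $f(x_1)x_jf'(x_1)=0$. By Fourier inversion and Duhamel's formula, the elements $t^{-1/2}f(x_{1,t})x_{j,t}f'(x_{1,t})$ of $W^*(X_t)$ converge to
\[
f(x_1)s_jf'(x_1)+\psi\#s_1
\]
for some $\psi\in\cH$. Hence $\psi\be_1+(f\otimes f')\be_j\in\cR$. The complement of $U\cup V$ is a finite union of rectangles. So the projection of $\cR$ to the last $n-1$ coordinates has dimension at least $(n-1)(1-\mu^2(U\cup V))=n-\beta$. Now \eqref{eq:NR} gives $\delta^*=\delta^\star=\beta$.

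If $\alpha<\beta$, then $\sigma(X)=\alpha$ by Theorem~\ref{thm:sigma}. If $\alpha=\beta$, this follows from \eqref{eq:lower} and $\sigma\leq\delta^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{Necessity.} Let $X$ be any self-adjoint $n$-tuple. We know that $\sigma\leq\delta^*\leq\delta^\star\leq n$ \cite[Corollary 4.4]{CN21}. Identify $\cH$ with the Hilbert--Schmidt operators on $L^2(M)$. Connes and Shlyakhtenko \cite{CS05} proved that $\delta^\star(X)\leq\dim H_2$; see \cite[Section 2]{Shl06}. Here $H_2\subset\cH^n$ is the closure of the set of weak operator limits of tuples $([x_j,\psi])_j$ with $\psi\in\cH$. Let $H\subset H_2$ be the norm closure of these tuples, so that $\dim H=\dim\cI$.

Let $q$ be the unit of the diffuse part of $M$, and put $w=1-\tau(q)$. A minimal central projection $q_i$ of the atomic part has finite rank on $L^2(M)$. Multiplying by it on either side turns weak operator convergence into weak convergence in $\cH$. So $q_iH_2$ and $H_2q_i$ lie in $H$, and hence $(1-q\otimes q)H_2\subset H$. Since $(q\otimes q)H$ has dimension $\tau(q)^2$,
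\[
\delta^\star(X)\leq\dim\cI+(n-1)(1-w)^2.
\]
By \eqref{eq:inner}, $1-w^2\leq\dim\cI\leq\sigma(X)$. If $\sigma(X)<1$, then $w\geq\sqrt{1-\sigma(X)}$, and the stated bound follows.

\smallskip\noindent\emph{Sufficiency.} Proposition~\ref{prop:delta} covers $\alpha\geq1$, and scalars cover $\alpha=0$. For $0<\alpha<1$, put $w=\sqrt{1-\alpha}$ and write $\beta=\alpha+(1-w)^2(\beta'-1)$ with $\beta'\in[1,n]$. Let $X'$ be the tuple of Section~\ref{sec:con} with parameters $(1,\beta')$. Set
\[
X=X'\oplus(3,0,\ldots,0)\quad\text{in}\quad M=W^*(X')\oplus\C,
\]
with weights $1-w$ and $w$. The unit $q$ of the first summand is a smooth function of $x_1$.

If $d\in\Der$ is real, then $q\in\cD$. After subtracting an inner derivation, we may assume $d(q)=0$. Then $d$ takes values in $(q\otimes q)\cH$ and restricts to an element of $\Der$ for $X'$. Since $\sigma(X')=1$, this restriction is a limit of inner derivations. Hence $\sigma(X)=\dim\cI=1-w^2=\alpha$.

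The family $S-qSq$ is free from $W^*(M,qSq)$ over $\C q\oplus\C(1-q)$. So on $W^*(M,qSq)$, the expectation onto $W^*(q,qX_tq,S-qSq)\supset W^*(X_t)$ agrees with the expectation onto $W^*(q,qX_tq)$. In the corner, $qX_tq$ is $X'$ perturbed by a free semicircular family of variance $t(1-w)$. Thus (v) again gives $1_{U\cup V}\be_j\in\cN$ for $j\geq2$. Together with $\iota\in\cN$, this yields, as in \eqref{eq:dimV},
\[
\dim\cN\geq1-w^2+(1-w)^2(\beta'-1)=\beta.
\]

The relations used in Proposition~\ref{prop:delta} now show that the projection of $\cR$ to the last $n-1$ coordinates has dimension at least $n-1-(1-w)^2(\beta'-1)$. Let $f$ be a smooth function supported near $3$ with $f(3)=1$. Differentiating $(x_1-3)f(x_1)=0$ in the same way gives $((1-q)\otimes(1-q))\be_1\in\cR$. This adds $w^2$ to the dimension, so $\dim\cR\geq n-\beta$. Apply \eqref{eq:NR}.
\end{proof}

\subsection{Regularity hierarchy.}

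The conditions $\chi^*(X)>-\infty$ and $\sigma(X)=n$ both lie between $\Phi^*(X)<\infty$ and $\delta^*(X)=n$. By \cite[Example B.3]{CN21}, the second does not imply the first. Theorem~\ref{A} shows that the first does not imply the second when $n\geq2$.

\begin{rem}
Take $\alpha=1$ and $\beta=n$. By (ii) and the Borel--Cantelli lemma, $\nu$ is singular with respect to $\mu^2$. So $M$ is generated by $B$ and by vectors that span $B$-bimodules disjoint from the coarse one. Hayes showed that such an algebra has $1$-bounded entropy at most zero \cite{Hay18}, and therefore $\delta_0(X)\leq1$. Thus, already for $n=2$, finite $\chi^*$ does not prevent $W^*(X)$ from being strongly $1$-bounded.
\end{rem}

\begin{rem}
We leave two questions open.
\begin{enumerate}
\item Does finite \emph{microstates} free entropy imply $\sigma(X)=n$? The examples of the preceding remark have $\chi(X)=-\infty$, and so do not decide this.
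\item How slowly can $\Phi^*(X_t)$ grow as $t\to0$ when $\sigma(X)<n$? It must be unbounded, and we have not optimized the exponent in Proposition~\ref{prop:fisher}.
\end{enumerate}
\end{rem}

\end{document}
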